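\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}

\begin{document}

\title{A short proof of the inviscid limit for analytic data on the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nguyen and Nguyen \cite{NN} showed that Navier-Stokes vorticity with analytic data on the half-space obeys a pointwise boundary layer bound for a time independent of the viscosity $\nu$, and deduced the inviscid limit. We give a simpler, self-contained proof, in which the weighted vorticity is measured by its averages over intervals of length $\sqrt\nu$. In this one norm the solution is the sum of a geometrically convergent series, and the only estimate needed for the Stokes problem is an upper bound on an explicit kernel. The pointwise bound follows from one more use of Duhamel's formula. It comes out in a stronger form, with no initial layer of thickness $\sqrt{\nu t}$.
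\end{abstract}

\section{Introduction}

This paper concerns the incompressible Navier-Stokes equations
\begin{equation}\label{NS}
\partial_t u+u\cdot\nabla u+\nabla p=\nu\Delta u,\qquad \nabla\cdot u=0,
\end{equation}
for $(x,z)\in\TT\times\RR_+$ and $0<\nu\le1$, where $\TT=\RR/2\pi\ZZ$, subject to the no-slip condition
\begin{equation}\label{noslip}
u_{\vert_{z=0}}=0 .
\end{equation}
Euler flows slip along the wall, so a Navier-Stokes flow can approach one only by forming a thin layer of large vorticity. Kato \cite{Kato} showed that convergence in the energy norm is equivalent to the vanishing of the dissipation near the wall. This condition is hard to verify, since the layer may be strongly unstable \cite{Grenier}.

For well-prepared analytic data, Sammartino and Caflisch \cite{SC} obtained the limit by justifying Prandtl's expansion; an energy proof was later given in \cite{WWZ}. Maekawa \cite{Mae2} treated vorticity supported away from the wall. Nguyen and Nguyen \cite{NN} found the first proof for analytic data that uses no expansion. They bound the Green function of the Stokes problem and its derivatives by contour integration of the resolvent, and then run two nonlinear iterations, one in analytic $L^1$ norms and one in sup norms with a time-dependent weight.

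Kukavica, Vicol and Wang \cite{KVW} allowed data that are analytic only near the wall, and simplified the scheme by using a weight independent of time. They keep both families of norms and quote the Green function bounds of \cite{NN}. Analytic $L^1$ norms are also the basis of \cite{KNVW}, on the Prandtl expansion, and of \cite{BNNT}, where the limit is proved in bounded domains by bounding the vorticity on the boundary itself.

We reprove the two theorems of \cite{NN} with a single iteration. The proof uses no resolvent, no estimate on derivatives of the Green function, and no Kato criterion. We do not address the wider classes of data and domains of \cite{KVW,BNNT}.

\subsection{Boundary vorticity formulation}

Let $\omega=\partial_zu_1-\partial_xu_2$. Then $u=\nabla^\perp\Delta^{-1}\omega$, where $\nabla^\perp=(\partial_z,-\partial_x)$ and the stream function $\Delta^{-1}\omega$ vanishes at $z=0$ and has decaying gradient. Following \cite{Anderson,Mae1,NN}, we solve
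\begin{align}
\partial_t\omega-\nu\Delta\omega&=-N,\qquad N=u\cdot\nabla\omega,\label{vor}\\
\nu(\partial_z+|\partial_x|)\omega_{\vert_{z=0}}&=(\partial_z\Delta^{-1}N)_{\vert_{z=0}}.\label{BC}
\end{align}
We write $f=\sum_{\alpha\in\ZZ}f_\alpha(z)e^{i\alpha x}$, and $a=|\alpha|$ throughout. By \eqref{BS} below, $(\partial_z\Delta^{-1}f)_\alpha(0)=-\int_0^\infty e^{-az}f_\alpha\,dz$. Testing \eqref{vor} against $e^{-az}$ therefore gives
\begin{equation}\label{moment}
\frac{d}{dt}\int_0^\infty e^{-az}\omega_\alpha\,dz=-\nu(\partial_z+a)\omega_\alpha(0)+(\partial_z\Delta^{-1}N)_\alpha(0).
\end{equation}
Thus \eqref{BC} says that these integrals are conserved, that is, that $u_1$ is constant in time on the wall. In particular it propagates \eqref{noslip}.

\subsection{Analytic boundary layer function spaces}

Fix $\beta>0$ and $P>1$. Set $\delta=\sqrt\nu$, $\psi(z)=\min\{\Re z,1\}$, $\phi_P(r)=(1+r^P)^{-1}$, and
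\[
\Omega_\sigma=\{z\in\CC:|\Im z|<\sigma\psi(z)\},\qquad
W(r)=e^{-\beta r}\bigl(1+\delta^{-1}\phi_P(r/\delta)\bigr).
\]
To a continuous function $g$ on $\Omega_\sigma$ we attach the profile
\[
m_\sigma g(r)=W(r)^{-1}\sup\{|g(z)|:z\in\Omega_\sigma,\ \Re z=r\},\qquad r>0,
\]
extended by zero to $r\le0$. The space $\cB^{\rho,\sigma,\delta}$ of \cite{NN} consists of the functions whose modes are holomorphic on $\Omega_\sigma$ and for which
\begin{equation}\label{supnorm}
\|f\|_{\rho,\sigma,\delta}=\sum_{\alpha}e^{\rho|\alpha|}\sup_r m_\sigma f_\alpha(r)<\infty .
\end{equation}
That paper also uses a smaller norm $\|\cdot\|_{\rho,\sigma,\delta(t)}$, in which the initial layer $e^{-\beta r}\delta_t^{-1}\phi_P(r/\delta_t)$, with $\delta_t=\sqrt{\nu t}$, is added to $W$.

We shall work instead with the norm obtained by replacing the supremum in \eqref{supnorm} by the largest average at scale $\delta$:
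\begin{equation}\label{meannorm}
[f]_{\rho,\sigma}=\sum_\alpha e^{\rho|\alpha|}\av{m_\sigma f_\alpha},\qquad
\av F=\sup_{r\in\RR}\frac1\delta\int_r^{r+\delta}F .
\end{equation}

\subsection{Main results}

\begin{theorem}\label{theo-main}
Let $M_0>0$, $0<\rho<\rho_0$ and $0<\sigma<\min\{\sigma_0,1\}$. There are $T,C_0>0$, independent of $\nu$, with the following property. If $\|\omega_0\|_{\rho_0,\sigma_0,\delta}\le M_0$, then \eqref{vor}-\eqref{BC} has a unique solution $\omega\in C^\infty((0,T];\cB^{\rho,\sigma,\delta})$ with datum $\omega_0$, and
\begin{equation}\label{mainbound}
\sup_{0\le t\le T}\|\omega(t)\|_{\rho,\sigma,\delta}\le C_0 .
\end{equation}
The datum is attained in $L^1$ and in the norm $\|\cdot\|_{\rho,\sigma,\delta(t)}$. In particular, on $[0,T]\times\TT\times\RR_+$,
\begin{equation}\label{pointwise}
|\omega(t,x,z)|\le C_0e^{-\beta z}\bigl(1+\delta^{-1}\phi_P(z/\delta)\bigr).
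\end{equation}
\end{theorem}

\begin{theorem}\label{theo-limit}
Let $u_0^\nu=\nabla^\perp\Delta^{-1}\omega_0^\nu$ satisfy \eqref{noslip}, with $\|\omega_0^\nu\|_{\rho_0,\sigma_0,\delta}\le M_0$, and let $u_0^\nu\to u_0^0$ in distributions. Then \eqref{NS}-\eqref{noslip} has a unique solution $u^\nu$ on $[0,T]$ with datum $u_0^\nu$, the Euler equations have a unique solution $u^0$ with datum $u_0^0$, and
\[
\lim_{\nu\to0}\ \sup_{0\le t\le T}\|u^\nu(t)-u^0(t)\|_{L^p}=0,\qquad 1\le p<\infty .
\]
\end{theorem}

Uniqueness refers to velocities in $C([0,T];L^2)$ with the given initial and boundary values, with $\nabla u\in L^2_{t,x,z}$ for Navier-Stokes and $\nabla u\in L^\infty_{t,x,z}$ for Euler.

These are Theorems 1.1 and 1.2 of \cite{NN}, with the initial layer removed from \eqref{mainbound} and \eqref{pointwise}. As in that paper, $T$ depends on how much of the radii is given up. Our statement differs from the printed one in two further details. First, we write down the restriction $\sigma<1$; in \cite[Section 3.3]{NN}, $\sigma$ is assumed small. Second, we claim differentiability in time only for $t>0$. Remark \ref{rem-sharp} shows that the theorem is false for $\sigma>1$, and that $C^1$ regularity can fail at $t=0$.

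The reason for \eqref{meannorm} is the following. The wall emits vorticity as a Dirac mass at $z=0$. After a time $t$, such a mass has size $t^{-1/2}$ in the weighted sup norm. A Cauchy-Kovalevskaya argument cannot afford this singularity on top of the loss of one derivative. The $L^1$ norm has no such singularity, but it forgets the profile $W$. The averaged norm has the merits of both. A unit mass at the wall has size $1/(\delta W(0))\le1$, and the profile is recorded down to the scale $\delta$, below which $W$ is essentially constant. Diffusion turns averages into pointwise values at the integrable cost $t^{-1/2}$, and we pay this only once, after the solution has been constructed.

The other ingredients are known, and are proved here in the form needed. The quantity $\av F$ is a rescaled Stepanov, or Wiener amalgam, norm \cite{FS}. The use of complex paths and the splitting $u_2\partial_z=(u_2/\psi)\,\psi\partial_z$ follow \cite{SC,NN}. The kernel is the classical heat kernel for a Robin condition, which underlies Maekawa's solution formula \cite{Mae1}. The choice of radii in the iteration is Ovsyannikov's \cite{Ovs}; see also \cite{Nishida}. Compactness is used to pass to the limit as in \cite{MR,KNVW}.

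Section \ref{sec-spaces} treats the norm and the nonlinear term, Section \ref{sec-Stokes} the Stokes problem, and Section \ref{sec-proof} the two theorems.

\section{Analytic function spaces}\label{sec-spaces}

Decreasing $\sigma_0$, we may assume $\sigma<\sigma_0<1$. For $0\le\lambda\le3$ put
\[
(\rho(\lambda),\sigma(\lambda))=(\rho,\sigma)+\tfrac\lambda3(\rho_0-\rho,\sigma_0-\sigma).
\]
Let $\|\cdot\|_\lambda$ and $[\,\cdot\,]_\lambda$ be the norms \eqref{supnorm} and \eqref{meannorm} with these radii, and let
\[
\tn f_\lambda=[f]_\lambda+[\partial_xf]_\lambda+[\psi\partial_zf]_\lambda .
\]
All three increase with $\lambda$, and $[f]_\lambda\le\|f\|_\lambda$. When $\lambda$ is fixed we write $m=m_{\sigma(\lambda)}$. Constants in $\lesssim$ depend only on $\beta,P,\rho,\rho_0,\sigma,\sigma_0$.

\subsection{Analytic spaces}

The weight $W$ is decreasing, with $1\le\delta W(0)\le2$ and $\int_0^\infty W\lesssim1$. Moreover $|W'|/W\le\beta+P/\max\{r,\delta\}$, which integrates to
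\begin{align}
W(r')&\le e^{(\beta+P)|r-r'|/\delta}\,W(r)&&\text{for } r,r'\ge0,\label{W1}\\
W(r')&\lesssim W(r)&&\text{for } r'\ge r-\psi(r)/2.\label{W2}
\end{align}
If $k\ge0$ is decreasing and $F\ge0$, cutting $\RR_+$ into intervals of length $\delta$ gives
\begin{equation}\label{cut}
\int_0^\infty kF\le\delta\sum_{j\ge0}k(j\delta)\av F\le\Bigl(\delta k(0)+\int_0^\infty k\Bigr)\av F .
\end{equation}
The choice $k=W$ shows that the averaged norm controls $L^1$:
\begin{equation}\label{L1}
\int_0^\infty\sup_{\Re z=r}|g(z)|\,dr=\int_0^\infty W\,mg\lesssim\av{mg}.
\end{equation}

\begin{lemma}\label{lem-Cauchy}
For $0\le\lambda<\mu\le3$ and $f$ with modes holomorphic on $\Omega_{\sigma(\mu)}$,
\[
\tn f_\lambda\lesssim(\mu-\lambda)^{-1}[f]_\mu .
\]
\end{lemma}

\begin{proof}
For $\partial_xf$, use $ae^{-\epsilon a}\le1/\epsilon$ with $\epsilon=\rho(\mu)-\rho(\lambda)$.

For $\psi\partial_zf$, let $\epsilon=(\sigma(\mu)-\sigma(\lambda))/2\le1/2$, and let $z\in\Omega_{\sigma(\lambda)}$ have real part $r$. If $|y-z|\le\epsilon\psi(r)$, then
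\[
|\Im y|<(\sigma(\mu)-\epsilon)\psi(r)\le\sigma(\mu)(1-\epsilon)\psi(r)\le\sigma(\mu)\psi(y),
\]
so this disc lies in $\Omega_{\sigma(\mu)}$. Cauchy's formula and \eqref{W2} yield
\[
m_{\sigma(\lambda)}(\psi\partial_zf_\alpha)(r)\lesssim\frac1\epsilon\int_0^{2\pi}m_{\sigma(\mu)}f_\alpha\bigl(r+\epsilon\psi(r)\cos\theta\bigr)\,d\theta .
\]
The map $r\mapsto r+\epsilon\psi(r)\cos\theta$ has slope between $1/2$ and $3/2$. Composing with it therefore multiplies $\av{\cdot}$ by at most $4$.
\end{proof}

\subsection{Elliptic and bilinear estimates}

\begin{lemma}\label{lem-bilinear}
Let $u=\nabla^\perp\Delta^{-1}f$ and $Q(f,g)=u\cdot\nabla g$. Then
\begin{equation}\label{bilinear}
[Q(f,g)]_\lambda\lesssim\tn f_\lambda\tn g_\lambda .
\end{equation}
Moreover, for real $x,z$ and $\beta'=\min\{\beta,1/2\}$,
\begin{equation}\label{decay}
|u|+|\partial_xu|\lesssim e^{-\beta'z}\|f\|_0 .
\end{equation}
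\end{lemma}

\begin{proof}
Since $\partial_z^2-a^2=(\partial_z-a)(\partial_z+a)$, the mode $\Phi=(\Delta^{-1}f)_\alpha$ is found by two integrations:
\begin{equation}\label{BS}
\begin{gathered}
v(z)=-\int_0^\infty e^{-ar}f_\alpha(z+r)\,dr,\qquad
\Phi(z)=\int_0^ze^{-a(z-y)}v(y)\,dy,\\
u_\alpha=(v-a\Phi,\,-i\alpha\Phi).
\end{gathered}
\end{equation}
These formulas hold on $\Omega_{\sigma(\lambda)}$, which contains the segment $(0,z]$ and the ray $z+\RR_+$ whenever it contains $z$. By \eqref{L1} we have $|v|\lesssim\av{mf_\alpha}$, and then $|\Phi|\lesssim\min\{\Re z,1/a\}\av{mf_\alpha}$. As $a$ is an integer,
\[
|u_{1,\alpha}|\lesssim\av{mf_\alpha},\qquad |u_{2,\alpha}|\lesssim\psi\,a\av{mf_\alpha}.
\]
Expanding the product in modes and using $|\alpha+\alpha'|\le|\alpha|+|\alpha'|$, we get
\[
[Q(f,g)]_\lambda\lesssim[f]_\lambda[\partial_xg]_\lambda+[\partial_xf]_\lambda[\psi\partial_zg]_\lambda,
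\]
which gives \eqref{bilinear}.

For real $z$ we also have $|v(z)|\le\sup mf_\alpha\int_z^\infty W\lesssim e^{-\beta'z}\sup mf_\alpha$. Since $a\int_0^ze^{-a(z-y)-\beta'y}dy\le2e^{-\beta'z}$, the same bound holds for $a\Phi$. Summing over $\alpha$ proves \eqref{decay}.
\end{proof}

\section{The Stokes problem}\label{sec-Stokes}

We let time be complex, a standard device that will give the regularity in $t$ with no further estimate. Fix $\eta>0$ with $2\arctan\sigma_0+\eta<\pi/2$, and let
\[
\Sigma_T=\{t\in\CC:0<|t|<T,\ |\arg t|<\eta\}.
\]
All time integrals are taken along segments. Define
\begin{gather*}
h(\tau,w)=\frac{1}{\sqrt{4\pi\tau}}\,e^{-a^2\tau-w^2/4\tau},\qquad
R(\tau,w)=2a\int_0^\tau\Bigl(a+\frac w{2s}\Bigr)h(s,w)\,ds,\\
G_\alpha(t,z,y)=h(\nu t,z-y)+h(\nu t,z+y)+R(\nu t,z+y).
\end{gather*}
The data and the source will be propagated, respectively, by
\begin{align*}
(S(t)f)_\alpha(z)&=\int_0^\infty G_\alpha(t,z,y)f_\alpha(y)\,dy,\\
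(K(t)f)_\alpha(z)&=(S(t)f)_\alpha(z)-G_\alpha(t,z,0)\int_0^\infty e^{-ay}f_\alpha(y)\,dy .
\end{align*}
The last term is the vorticity emitted by the wall. This section proves the following bounds.

\begin{proposition}\label{prop-Stokes}
For $t\in\Sigma_1$, $0\le\lambda\le3$ and $f$ with modes holomorphic on $\Omega_{\sigma(\lambda)}$,
\[
\|S(t)f\|_\lambda\lesssim\|f\|_\lambda,\qquad
[K(t)f]_\lambda\lesssim[f]_\lambda,\qquad
\|K(t)f\|_\lambda\lesssim|t|^{-1/2}\tn f_\lambda .
\]
\end{proposition}

\subsection{The Green function}

Let $\gamma_z$ be the path formed by the segment $[0,z]$ and the ray $z+\RR_+$. Put $c=\frac13\cos(2\arctan\sigma_0+\eta)>0$ and
\[
k(r)=(\nu|t|)^{-1/2}e^{-cr^2/4\nu|t|}+ae^{-ca|r|}.
\]
This function is even and decreasing on $\RR_+$. For $t\in\Sigma_1$ it satisfies
\begin{equation}\label{k}
\int_\RR k\lesssim1,\qquad \delta k(0)\le|t|^{-1/2}(1+a).
\end{equation}

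\begin{lemma}\label{lem-Green}
For $t\in\Sigma_1$, $z\in\Omega_{\sigma_0}$ and $y\in\gamma_z$,
\[
|G_\alpha(t,z,y)|\lesssim k(\Re z-\Re y)\min\Bigl\{1,\frac{W(\Re z)}{W(\Re y)}\Bigr\}.
\]
\end{lemma}

\begin{proof}
Let $|\Im w|\le\sigma_0|\Re w|$ and $s\in(0,\nu t]$, and set $E=a^2|s|+|w|^2/4|s|$. By the choice of $c$, we have $\Re(a^2s+w^2/4s)\ge3cE$. Since $E\ge a|w|$ and $E\ge|w|^2/4\nu$,
\[
|h(s,w)|\le|s|^{-1/2}e^{-cE}\,e^{-ca|w|}\,e^{-c|w|^2/4\nu}.
\]
The integrals $\int_0^\infty as^{-1/2}e^{-ca^2s}ds$ and $\int_0^\infty\frac12|w|s^{-3/2}e^{-c|w|^2/4s}ds$ are at most $\sqrt{\pi/c}$. Hence
\begin{equation}\label{hR}
|h(\nu t,w)|+|R(\nu t,w)|\lesssim k(|w|)\,e^{-c|w|^2/4\nu}.
\end{equation}
This applies to $w=z+y$. It also applies to $w=z-y$, which is either real or a real multiple of $z$. In both cases $|w|\ge d:=|\Re z-\Re y|$. Finally, the factor $e^{-cd^2/4\nu}$ is at most $1$, and by \eqref{W1},
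\[
e^{-cd^2/4\nu}\lesssim e^{-(\beta+P)d/\delta}\le W(\Re z)/W(\Re y).\qedhere
\]
\end{proof}

\subsection{Convolution estimates}

\begin{proof}[Proof of Proposition \ref{prop-Stokes}]
Let $F=mf_\alpha$, and fix $t$ and $z\in\Omega_{\sigma(\lambda)}$. The kernel is holomorphic and bounded in $y\in\Omega_{\sigma(\lambda)}$. Indeed, \eqref{hR} covers the terms in $z+y$, and the Gaussian in $z-y$ is bounded on horizontal strips.

We may therefore move the integral defining $S(t)$ from $\RR_+$ to $\gamma_z$. The vertical segment joining the two paths at $\Re y=r$ contributes $O(\psi(r)W(r)F(r))$. This tends to zero along some sequences $r\to0$ and $r\to\infty$, because $WF$ is integrable by \eqref{L1}. Lemma \ref{lem-Green} and $\delta W(0)\ge1$ now give
\begin{equation}\label{conv}
m(S(t)f)_\alpha\lesssim k*F,\qquad m(K(t)f)_\alpha\lesssim k*F+\delta k\av F,
\end{equation}
where \eqref{L1} was used for $\int_0^\infty e^{-ay}f_\alpha\,dy$.

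The norms $\sup$ and $\av\cdot$ are translation invariant, so convolution with $k$ is bounded in both. Also $\av{\delta k}\le\int_\RR k\lesssim1$. This proves the first two bounds for each mode. For the third, apply \eqref{cut} to $F(r\pm\cdot)$ and use \eqref{k}:
\[
\sup\bigl(k*F+\delta k\av F\bigr)\lesssim\bigl(1+\delta k(0)\bigr)\av F\lesssim|t|^{-1/2}(1+a)\av F .
\]
It remains to sum over $\alpha$.
\end{proof}

\subsection{Duhamel principle}

In the next lemma the variables are real, and $S,K$ act on a fixed mode.

\begin{lemma}\label{lem-Duhamel}
Let $T<1$, $g_0\in L^1(\RR_+)$ and $f\in L^\infty(0,T;L^1(\RR_+))$. Then
\[
g(t)=S(t)g_0+\int_0^tK(t-s)f(s)\,ds
\]
solves $\partial_tg-\nu(\partial_z^2-a^2)g=f$ in distributions for $t,z>0$. Moreover $g(t)\to g_0$ in $L^1$ as $t\to0$, and $\int_0^\infty e^{-az}g\,dz$ is constant in time.
\end{lemma}

\begin{proof}
For $w>0$, the function $H=\int_0^\tau h\,ds$ satisfies $(\partial_w^2-a^2)H=h=\partial_\tau H$. Thus $R=2a(a-\partial_w)H$ solves the same heat equation as $h$, and $(\partial_w+a)R=-2ah$. It follows that $G_\alpha$ solves the homogeneous equation for $z>0$, and that $(\partial_z+a)G_\alpha=0$ at $z=0$ when $y>0$.

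By Lemma \ref{lem-Green}, $S(t)$ and $K(t)$ are uniformly bounded on $L^1$. As $t\to0$, we have $R(\nu t,\cdot)\to0$ in $L^1(\RR_+)$, by dominated convergence and the bound $|R|\lesssim ae^{-caw}$ from the proof of that lemma. The other two terms of $G_\alpha$ form the Neumann heat kernel. Hence $S(t)g_0\to g_0$ in $L^1$, and $K(t)g_0\to g_0$ in $\mathcal D'(0,\infty)$, for every $g_0\in L^1$. The equation follows by testing and Fubini's theorem, and the initial value is attained.

For $y>0$, integration by parts gives
\[
\partial_t\int_0^\infty e^{-az}G_\alpha\,dz=-\nu(\partial_z+a)G_\alpha{}_{\vert_{z=0}}=0 .
\]
The integral therefore equals its initial value $e^{-ay}$. By continuity this holds for $y=0$ too. So $S(t)$ preserves the integral against $e^{-az}$, and $K(t)$ sends it to zero.
\end{proof}

\section{Proof of the main theorems}\label{sec-proof}

We solve the integral equation
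\begin{equation}\label{mild}
\omega(t)=S(t)\omega_0-\int_0^tK(t-s)Q(\omega(s),\omega(s))\,ds .
\end{equation}

\subsection{Nonlinear iteration}

We seek $\omega=\sum_{n\ge0}\omega^{(n)}$, where $\omega^{(0)}(t)=S(t)\omega_0$ and
\[
\omega^{(n+1)}(t)=-\sum_{j+\ell=n}\int_0^tK(t-s)Q\bigl(\omega^{(j)}(s),\omega^{(\ell)}(s)\bigr)\,ds,\qquad t\in\Sigma_1.
\]
By Lemma \ref{lem-Cauchy} and Proposition \ref{prop-Stokes}, $\tn{\omega^{(0)}(t)}_2\le M$, where $M$ is a constant multiple of $M_0$. The same two results, followed by \eqref{bilinear}, give a constant $A$, independent of $\nu$, such that
\begin{equation}\label{key}
\tn{K(t)Q(f,g)}_\lambda\le\frac A{\mu-\lambda}\tn f_\mu\tn g_\mu,\qquad \lambda<\mu .
\end{equation}
Cauchy's estimate is applied here to the output of $K(t)$, so no derivative falls on the kernel.

Let $c_0=1$ and $c_{n+1}=\sum_{j+\ell=n}c_jc_\ell$ be the Catalan numbers, so that $c_n\le4^n$. We claim that
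\begin{equation}\label{induction}
\tn{\omega^{(n)}(t)}_\lambda\le c_nM\Bigl(\frac{eAM|t|}{2-\lambda}\Bigr)^n,\qquad t\in\Sigma_1,\quad 0\le\lambda<2 .
\end{equation}
For $n=0$ the right side is $M$, and the bound holds even for $\lambda=2$. Assume \eqref{induction} up to order $n$, and use \eqref{key} with $\mu=\lambda+(2-\lambda)/(n+1)$. For $n\ge1$ we have $(2-\mu)^{-n}=(1+\frac1n)^n(2-\lambda)^{-n}\le e(2-\lambda)^{-n}$. Thus, for every $n\ge0$,
\[
\tn{\omega^{(n+1)}(t)}_\lambda\le\frac{A(n+1)}{2-\lambda}\,c_{n+1}M^2\,e\Bigl(\frac{eAM}{2-\lambda}\Bigr)^n\frac{|t|^{n+1}}{n+1},
\]
which is \eqref{induction} at order $n+1$.

Choose $2T=\min\{1,(8eAM)^{-1}\}$. On $\Sigma_{2T}$ we get $\tn{\omega^{(n)}(t)}_1\le2^{-n}M$. The series therefore converges, its sum solves \eqref{mild} by bilinearity, and
\begin{equation}\label{meanbound}
\tn{\omega(t)}_1\le2M,\qquad t\in\Sigma_{2T}.
\end{equation}
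Every sum and integral in this construction has terms holomorphic in $(t,z)$, once we write $s=\theta t$ with $0<\theta<1$. By the bounds above, each converges absolutely in $L^1_{\rm loc}$. Hence the modes of $\omega^{(n)}$ and $\omega$ are holomorphic in $(t,z)$. For real data, $\omega$ is real at real $t,x,z$.

\subsection{Propagation of boundary layers}

We now prove Theorem \ref{theo-main}.

\medskip\noindent{\em The pointwise bound.}
Let $N=Q(\omega,\omega)$. Lemma \ref{lem-Cauchy}, \eqref{bilinear} and \eqref{meanbound} give $\tn N_0\lesssim[N]_1\lesssim M^2$. Insert this in \eqref{mild} and use the third bound of Proposition \ref{prop-Stokes}:
\begin{equation}\label{last}
\|\omega(t)-S(t)\omega_0\|_0\lesssim M^2\int_0^{|t|}\frac{ds}{\sqrt{|t|-s}}=2M^2\sqrt{|t|}.
\end{equation}
Since $\|S(t)\omega_0\|_0\lesssim M_0$, we obtain $\|\omega(t)\|_{\rho,\sigma,\delta}\le C_0$ on all of $\Sigma_{2T}$. This proves \eqref{mainbound} and \eqref{pointwise}.

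\medskip\noindent{\em Regularity and the equations.}
Apply Cauchy's formula in $t$ on a circle of small radius $\epsilon$ about $t_0\in(0,T]$. The $n$th Taylor coefficient of $\omega$ has norm at most $C_0\epsilon^{-n}$, so $\omega$ is analytic on $(0,T]$ with values in $\cB^{\rho,\sigma,\delta}$.

By Lemma \ref{lem-Duhamel}, $\omega$ solves \eqref{vor}, attains its datum in $L^1$, and conserves $\int_0^\infty e^{-az}\omega_\alpha\,dz$. For $t>0$, the equation shows that $\partial_z^2\omega_\alpha\in L^1(\RR_+)$. Hence $\omega_\alpha$ is $C^1$ up to the wall, identity \eqref{moment} is valid, and \eqref{BC} follows.

\medskip\noindent{\em Velocity and uniqueness.}
For $t>0$, the field $\partial_tu+u\cdot\nabla u-\nu\Delta u$ is curl-free by \eqref{vor}. It decays as $z\to\infty$, by \eqref{decay} applied to $\omega$ and $\partial_t\omega$, and by Cauchy's inequality for $\Delta u=\nabla^\perp\omega$. Its circulation around $\TT$ thus vanishes, and it is a gradient. So $u$ solves \eqref{NS} with the boundary values of $u(0)$.

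By \eqref{decay} and dominated convergence, $u\in C([0,T];L^2)$. Since
\begin{equation}\label{grad}
\partial_zu=(\omega+\partial_xu_2,\,-\partial_xu_1),
\end{equation}
$\nabla u$ is bounded and square integrable for fixed $\nu$. If $\tilde u$ is another solution with the same boundary values, the classical energy estimate
\begin{equation}\label{energy}
\frac d{dt}\|\tilde u-u\|_{L^2}^2\le2\|\nabla u\|_{L^\infty}\|\tilde u-u\|_{L^2}^2
\end{equation}
gives uniqueness.

\medskip\noindent{\em Continuity at $t=0$ in the norm $\|\cdot\|_{\rho,\sigma,\delta(t)}$.}
By \eqref{last}, \eqref{conv} and dominated convergence, it suffices to treat one mode $g=(S(t)\omega_0)_\alpha$. On $\Omega_\sigma$, the heat equation and Cauchy's inequality on the discs of Lemma \ref{lem-Cauchy} give $|\partial_tg|\le C_\alpha\nu\psi^{-2}W$. Therefore
\[
|g-\omega_{0,\alpha}|\le C_\alpha W\min\{1,\delta_t^2/\psi^2\}.
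\]
Fix $L>1$, and take $t$ so small that $L\delta_t<1$. For $\Re z\ge L\delta_t$, the minimum is at most $L^{-2}$. For $\Re z<L\delta_t$, the weight $W$ is at most $2(1+L^P)\sqrt t$ times the initial layer. Letting $t\to0$ and then $L\to\infty$ completes the proof.\qed

\begin{remark}\label{rem-sharp}
For $\omega_0=e^{-\beta z}$, the solution is the heat evolution of $e^{-\beta|z|}$, and so
\[
\nu^{-1}\partial_t\omega=\partial_z^2\omega=\beta^2\omega-\beta(\pi\nu t)^{-1/2}e^{-z^2/4\nu t}.
\]
If $\sigma>1$, then $\Omega_\sigma$ contains a point with $\Re z^2<0$, where the last term is unbounded as $t\to0$. By Cauchy's inequality, $\|\omega(t)\|_{\rho,\sigma,\delta(t)}$ is then unbounded too. For any $\sigma$, the last term tends to zero at each $z>0$, while its norm $\|\cdot\|_{\rho,\sigma,\delta(t)}$ stays above $\beta/(3\sqrt\pi)$. Thus $\partial_t\omega$ is not continuous at $t=0$, even in that norm.
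\end{remark}

\subsection{The inviscid limit}

We turn to Theorem \ref{theo-limit}. The solutions $u^\nu$ have just been constructed. Since
\[
W(r)\le e^{-\beta r}(1+\delta^{P-1}r^{-P}),
\]
the estimate \eqref{mainbound} bounds $\omega^\nu$ and its space derivatives on compact subsets of $[0,T]\times\TT\times(0,\infty)$, uniformly in $\nu$. By \eqref{vor} and \eqref{decay}, the same is true of $\partial_t\omega^\nu$. Any sequence $\nu\to0$ thus has a subsequence along which $\omega^\nu$ converges locally uniformly to some $\omega^0$. As $P>1$, the limit satisfies $|\omega^0_\alpha|\le C_0e^{-\rho|\alpha|-\beta z}$. Set $u^0=\nabla^\perp\Delta^{-1}\omega^0$.

In \eqref{BS}, $v(z)$ involves the vorticity only on $[z,\infty)$. Hence $v^\nu(z)\to v^0(z)$ for each $z>0$, boundedly and uniformly in $t$. The same follows for $\Phi$. Summing over the modes, we find
\[
\sup_{t,x}|u^\nu-u^0|(t,x,z)\to0\qquad\text{for every } z>0 .
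\]
By \eqref{decay}, this supremum is $O(e^{-\beta'z})$ uniformly in $\nu$. Dominated convergence gives $\sup_t\|u^\nu-u^0\|_{L^p}\to0$ for $1\le p<\infty$.

Passing to the limit in the weak form of \eqref{NS} shows that $u^0\in C([0,T];L^2)$ solves the Euler equations with datum $u^0_0$. By construction $u^0_2=0$ on the wall. Both $\omega^0$ and $\partial_xu^0$ are bounded, so $\nabla u^0$ is bounded by \eqref{grad}. The estimate \eqref{energy}, which also holds for such Euler solutions, shows that $u^0$ is unique. The limit is therefore independent of the subsequence, and the whole family converges.\qed

\end{document}
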